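\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lk}{\operatorname{lk}}

\title{Hamiltonian Knots and Links in Spatial Graphs\\ and Hilbert's Tenth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conway and Gordon showed that every embedding of $K_6$ has a non-split link
through all of its vertices, and that every embedding of $K_7$ has a non-trivial
knot through all of its vertices. For each of these two properties and each
integer polynomial $P$, we construct a graph that has the property exactly when
$P$ has no rational zero. Given the recently announced negative solution of
Hilbert's tenth problem over $\mathbb{Q}$, both properties are therefore
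undecidable. Independently of that result, we obtain graphs whose Hamiltonian
knotting or linking is not detected by any congruence for Vassiliev invariants,
and a graph whose Hamiltonian linking is not detected by linking numbers.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite, and all embeddings are tame embeddings
into $\mathbb{R}^3$. A \textit{Hamiltonian cycle} of a graph is a cycle through
every vertex. A \textit{Hamiltonian link} is a pair of disjoint cycles that
together pass through every vertex.

\begin{defn}
A graph is \textit{H-knotted} if each of its embeddings contains a knotted
Hamiltonian cycle. It is \textit{H-linked} if each of its embeddings contains a
non-split Hamiltonian link.
\end{defn}

In these terms, Conway and Gordon \cite{CG} and Sachs \cite{Sachs} proved that
$K_6$ is H-linked, and Conway and Gordon proved that $K_7$ is H-knotted.

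If the cycles are allowed to miss vertices, one obtains the usual notions of
intrinsic linking and knotting. Robertson, Seymour, and Thomas \cite{RST}
characterized the intrinsically linked graphs by seven minors. By the Graph
Minor Theorem \cite{RS}, there is also a finite list for intrinsic knotting, and
one for intrinsic linking in $\mathbb{R}P^3$. Parts of these lists have been
found in \cite{MP} and \cite{BFF}. In particular, all three properties are
decidable.

The Hamiltonian properties are not governed by minors, and have been studied for
particular families of graphs. Shimabara \cite{Shim} showed that $K_{5,5}$ is
H-knotted, and Blain et al.\ \cite{Blain} did the same for $K_n$ with
$n\geq 7$. Morishita and Nikkuni \cite{MoNi} proved identities for the linking
numbers of the Hamiltonian links of $K_n$. It is natural to ask for a
description of all the graphs that satisfy the Conway--Gordon theorems. Our main
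result shows that such a description would have to contain the theory of
rational solutions of polynomial equations.

\begin{thm}\label{thm:main}
There is an algorithm that takes $P\in\mathbb{Z}[x_1,\dots,x_m]$ and produces
simple graphs $G_1(P)$ and $G_2(P)$ with the following properties.
\begin{enumerate}
\item If $P$ has no zero in $\mathbb{Q}^m$, then $G_1(P)$ is H-knotted and
$G_2(P)$ is H-linked.
\item If $P$ has a zero in $\mathbb{Q}^m$, then $G_1(P)$ has an embedding in
which every Hamiltonian cycle is an unknot, and $G_2(P)$ has an embedding in
which every Hamiltonian link is an unlink.
\end{enumerate}
\end{thm}

The main theorem of the preprint \cite{H10} states that no algorithm decides
whether an integer polynomial, in any number of variables, has a rational zero.
The polynomials with a rational zero can be enumerated, so those without one
cannot. This gives the following corollary, which is the only result here that
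depends on \cite{H10}.

\begin{cor}\label{cor:undec}
Neither the set of H-knotted graphs nor the set of H-linked graphs is
recursively enumerable. In particular, both properties are undecidable.
\end{cor}

Thus neither property can be characterized by a finite, or even a computable,
list of obstructions under any decidable containment relation.

The proofs of Conway and Gordon use the linking number and the second Conway
coefficient modulo 2. For ordinary intrinsic linking, linking numbers modulo 2
always suffice \cite{RST}. Whether the second Conway coefficient modulo 2
suffices for ordinary intrinsic knotting is open \cite[Question 1]{Naimi}. The
Hamiltonian versions of both statements fail.

\begin{thm}\label{thm:congruence}
There is an H-knotted graph that, for all positive integers $k$ and $N$, has an
embedding with the following property: every integer-valued Vassiliev invariant
of order at most $k$ takes the same value modulo $N$ on each Hamiltonian cycle
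as on the unknot. There is an H-linked graph with the corresponding property for
Hamiltonian links and the unlink.
\end{thm}

\begin{thm}\label{thm:zerolk}
There is an H-linked graph with an embedding in which every Hamiltonian link has
linking number zero.
\end{thm}

The unknowns of our equations will be linking numbers of triangles. Alternating
sums of Conway coefficients force relations among them, and a copy of $K_6$ rules
out the zero solution. This builds on several earlier ideas. The alternating sum
for four doubled edges is due to Foisy \cite{Foisy} and to Taniyama and Yasuhara
\cite{TY}, and sums of higher order were studied by Ohyama and Taniyama
\cite{OT}. The method of altering one constituent knot or link at a time by
Brunnian moves also comes from \cite{TY}. Our ladders are a version of the
exclusive-or gadget of Garey, Johnson, and Tarjan \cite{GJT}.

There are two further difficulties. The gadgets that control the Hamiltonian
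cycles can themselves be embedded in any way, and we must keep them from
affecting the equations. We do this by letting each gadget be traversed in
either direction. Also, a solution of the equations must yield links that are
actually trivial, and not merely links whose invariants vanish.

\section{Definitions and Notation}

We write $a_k(L)$ for the coefficient of $z^k$ in the Conway polynomial of an
oriented link $L$. For two components, $a_1$ is the linking number $\lk$. Every
$a_k$ vanishes on split links, and $a_2$ vanishes on the unknot. To treat both
cases at once, we let $c\in\{1,2\}$ and call a union of $c$ disjoint cycles
through all the vertices a \textit{Hamiltonian $c$-link}.

\begin{defn}
A \textit{switch} is an oriented 3-cycle with two distinguished vertices, its
\textit{entry} and \textit{exit}. Its \textit{1-strand} is the path from entry to
exit that follows the orientation, and its \textit{0-strand} is the other path.
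We write $\overline{X}$ for the switch $X$ with its orientation reversed, so that
the two strands exchange names.
\end{defn}

\begin{defn}
Let $H$ be a graph, possibly with parallel edges, with a distinguished edge
$e_0$. A \textit{box} in $H$ consists of switches, disjoint from each other and
from $e_0$, that are arranged in $c$ cyclic sequences and also partitioned into
\textit{groups} numbered $1,\dots,d$. The exit of each switch is joined to the
entry of the next one in its sequence by an edge called a \textit{connector}.
The exception is that one of these joins is a path consisting of a connector,
then $e_0$, then another connector.

A \textit{blueprint} is such a graph $H$ together with a non-empty finite list of
boxes, all with the same $c$, in which each connector belongs to only one box and
to no switch.
\end{defn}

A \textit{state} of a box is a vector $s\in\{0,1\}^d$, and $|s|$ is the sum of its
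entries. The state determines an oriented $c$-component link $L_s$, made of
$e_0$, the connectors, and the $s_i$-strand of each switch in group $i$. We call
the links $L_s$, over all boxes, the \textit{links of the blueprint}.

A chord diagram on $c$ oriented circles is \textit{admissible} if smoothing every
chord, respecting orientations, leaves a single circle. One chord on two circles
is admissible when it joins the circles. Two chords on one circle are admissible
when they cross.

\begin{defn}
Fix an embedding of the switches of a box, and let $I$ be a set of $2k$ of its
groups. A \textit{pairing} is a choice of one switch from each group in $I$,
together with a partition of the chosen switches into $k$ pairs. The cyclic
sequences make a pairing into a chord diagram. Define
\begin{equation*}
\Phi_I=\sum_{\pi\text{ admissible}}\ \prod_{\{X,Y\}\in\pi}\lk(X,Y).
\end{equation*}
When $I$ contains all the groups, we write $\Phi$.
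\end{defn}

We will use two known results.

\begin{thm}[\cite{CG,Sachs}]\label{thm:k6}
In every embedding of $K_6$, the linking numbers of the ten pairs of disjoint
triangles have odd sum. There is an embedding in which one pair is a Hopf link
and the other nine are unlinks.
\end{thm}

A $C_k$-move \cite{Habiro} replaces a trivial tangle of $k+1$ arcs in a ball by a
certain other tangle. It is \textit{Brunnian}: after any one arc is deleted, the
two tangles are isotopic relative to the boundary. The $C_2$-move is the delta
move, which preserves linking numbers.

\begin{thm}\label{thm:moves}
\textup{(Murakami and Nakanishi \cite{MuNa})} Any two knots are related by
$C_2$-moves, as are any two 2-component links with the same linking number.
\textup{(Habiro \cite{Habiro})} Any two knots with the same $a_2$ are related by
$C_3$-moves.
\end{thm}

\section{Alternating Sums of Conway Coefficients}

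We need a setting a little more general than a box. Suppose that a spatial graph
contains oriented links $L_s$, for $s\in\{0,1\}^{2k}$, of the following form.
There are finitely many \textit{places} $p$, each with an index
$i(p)\in\{1,\dots,2k\}$ and two oriented arcs $p^0,p^1$ with the same ends. The
link $L_s$ consists of a fixed part together with the arcs $p^{s_{i(p)}}$, which
are pairwise disjoint and occur along the components in a fixed cyclic order.

Let $z_p$ be the 1-cycle $p^1-p^0$. If $i(p)\neq i(q)$, then each arc of $p$
occurs together with each arc of $q$ in some $L_s$. So $z_p$ and $z_q$ are
disjoint, and they have a linking number. Pairings of places are defined just as
for switches, with one place of each index.

\begin{lem}\label{lem:diff}
In this setting,
\begin{equation*}
\sum_s(-1)^{|s|}a_k(L_s)=
\sum_{\pi\text{ admissible}}\ \prod_{\{p,q\}\in\pi}\lk(z_p,z_q).
\end{equation*}
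\end{lem}

\begin{proof}
We first recall a formula for $a_k$ from \cite{CKR}. Travel along a link diagram
from a base point. Whenever a crossing is first reached along its understrand,
apply the skein relation, either switching or smoothing the crossing, and
continue in the resulting diagram. On returning to the base point, we have a
descending component lying above all the others. The diagram is then an unknot or
a split link.

It follows that $a_k$ is a sum over certain sets of $k$ crossings, each counted
with the product of its signs. A set is counted when its smoothing gives one
circle, and when, along that circle, each of its crossings is first reached on
the understrand. For a given based chord diagram, this holds for exactly one
choice of over- and under-ends of the chords if the diagram is admissible, and
for none otherwise.

Now fix a diagram of the spatial graph and a base point in the fixed part, and
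expand each $a_k(L_s)$ in this way. A term involves $2k$ points of $L_s$. If none
of them lies in a place of index $i$, then the same term occurs after $s_i$ is
changed. All such terms cancel in the alternating sum.

Each remaining term has exactly one point in a place of each index. Its chord
diagram is that of a pairing $\pi$, which must be admissible, and $\pi$ prescribes
which place in each pair is on top. Since $2k$ is even,
$(-1)^{|s|}=\prod_i(2s_i-1)$. The total contribution of $\pi$ therefore factors
over its pairs. The factor for $\{p,q\}$, with $p$ on top, is the signed number of
crossings of $p^1-p^0$ over $q^1-q^0$. This is $\lk(z_p,z_q)$.
\end{proof}

\section{From Blueprints to Hamiltonian Links}

\begin{prop}\label{prop:ham}
From a blueprint $H$, one can construct a simple graph $G$ with the following
properties.
\begin{enumerate}
\item For every embedding of $H$, there is an embedding of $G$ in which each
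Hamiltonian $c$-link is isotopic to a link of the blueprint.
\item For every embedding of $G$, there is an embedding of $H\setminus\{e_0\}$
such that the following holds for each $k$. If $a_k$ vanishes on all oriented
Hamiltonian $c$-links of $G$, then $\Phi_I=0$ for every box and every set $I$ of
$2k$ of its groups.
\end{enumerate}
\end{prop}

We construct $G$ in three steps.

\medskip
\noindent\textbf{Step 1: Clauses.}
Take a Boolean variable $\rho_B$ for each box $B$, and variables $b_{B,i,0}$ and
$b_{B,i,1}$ for each group $i$ of $B$. Also regard each edge $e\neq e_0$ of $H$ as
a variable. A \textit{clause} is a list of literals of which \textit{exactly one}
is required to be true. Our clauses are:
\begin{itemize}
\item the list of all $\rho_B$;
\item for each $B$ and $i$, the list $\neg\rho_B,\ b_{B,i,0},\ b_{B,i,1}$;
\item for each $e\neq e_0$, the list containing $\neg e$, the variable $\rho_B$ if
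$e$ is a connector of $B$, and every $b_{B,i,o}$ such that $e$ lies in the
$o$-strand of a switch in group $i$ of $B$.
\end{itemize}
The first two kinds of clause select one box and one state $s$ of that box. The
third kind says that $e$ is true exactly when $e$ lies in $L_s$.

\medskip
\noindent\textbf{Step 2: Cells.}
A \textit{cell} has two new vertices $\sigma,\tau$ and several routes between
them. We use the following cells:
\begin{itemize}
\item for each variable $x$ of the form $\rho_B$ or $b_{B,i,o}$, two parallel
edges labeled $x$ and $\neg x$;
\item for each clause, parallel edges labeled by its literals;
\item for each vertex $v$ of $H$ not on $e_0$, an edge $\sigma\tau$ and a path
$\sigma v\tau$.
\end{itemize}
Number the cells $1,\dots,J$. For the $j$th cell, take new vertices $l_j$ and
$r_j$, and join each of them to both $\sigma_j$ and $\tau_j$. Call the ends of
$e_0$ by the names $r_0$ and $l_{J+1}$. Delete $e_0$, and join $r_j$ to $l_{j+1}$
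by a new path of length two for $0\leq j\leq J$. Call the result $G_0$.

Every spanning 2-regular subgraph of $G_0$ contains these paths of length two, and
so contains one further edge at each of $l_j$ and $r_j$. These two edges cannot
both end at $\sigma_j$, since $\tau_j$ would then have degree at most one. The
same holds with $\sigma_j$ and $\tau_j$ exchanged. Hence the subgraph passes from
$l_j$ to $r_j$ along exactly one route of the cell. It may run along this route
\textit{in either direction}, independently of all other choices.

We now declare certain edges of $G_0$ to be \textit{partners}. An edge labeled
$\neg e$ in a clause cell is a partner of the edge $e$ of $H$. Any other edge of
a clause cell is a partner of the edge with the opposite label in the cell of its
variable. Call a spanning 2-regular subgraph \textit{legal} if it contains exactly
one edge from each pair of partners.

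A legal subgraph determines a truth assignment satisfying the clauses, and hence
a box and a state $s$. It uses the path $\sigma v\tau$ exactly when $v$ is not on
$L_s$. Conversely, any box, any state, and any choice
$\epsilon\in\{\pm1\}^J$ of directions in the cells give a legal subgraph. It is
obtained from $L_s$ by replacing $e_0$ with a path through all the cells.

\medskip
\noindent\textbf{Step 3: Ladders.}
For each pair of partners, subdivide one edge with consecutive vertices
$v_1,\dots,v_6$ and the other with consecutive vertices $w_1,\dots,w_6$. Join
$v_i$ to $w_i$ by a new path of length two, called a rung. If an edge has several
partners, its blocks of six vertices follow one another along it. The resulting
graph is $G$. It is simple, because at most one edge in any parallel class is left
unsubdivided.

\begin{lem}\label{lem:ladder}
Each edge $e$ of $G_0$ has an associated path $\hat e$ in $G$, with the same ends,
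such that the Hamiltonian $c$-links of $G$ are exactly the subgraphs obtained
from legal subgraphs by replacing each $e$ with $\hat e$.
\end{lem}

\begin{proof}
A Hamiltonian $c$-link contains every rung. So along a subdivided edge, it uses
alternate segments. The number of segments is odd. Call the edge \textit{on} if
both end segments are used, and \textit{off} if neither is.

If two partners are both on, their ladder contains two closed cycles of the link,
through rungs $2,3$ and rungs $4,5$. If both are off, it contains three. Since $G$
has other vertices, either case gives at least three components. So exactly one
partner is on. If it is the one containing the $v_i$, then the link runs through
the whole ladder in the order
\begin{equation*}
v_1,w_1,w_2,v_2,v_3,w_3,w_4,v_4,v_5,w_5,w_6,v_6 .
\end{equation*}
Let $\hat e$ follow $e$ while making this zigzag in each of its ladders, and let
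$\hat e=e$ if $e$ has no partner. Then the link comes from a legal subgraph.
Conversely, a legal subgraph gives a $c$-link that covers each ladder exactly
once, and so is Hamiltonian.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ham}]
For the first statement, take a thin solid cylinder around $e_0$, with height
measured along $e_0$. Draw the edges $\sigma_j\tau_j$ of each cell in a horizontal
disc, with the cells in order of increasing height. Draw the edges leading from
one cell to the next so that they are monotone. Let each path $\sigma v\tau$,
together with the edge $\sigma\tau$, bound a thin disc. Draw each ladder in a thin
band joining its two edges. By general position, these discs and bands can be
chosen disjoint from each other and from the rest of the graph.

A Hamiltonian $c$-link meets each band only in its zigzag, which can therefore be
straightened within the band. If the link uses a path $\sigma v\tau$, then $v$
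does not lie on $L_s$, and the path can be pushed across its disc onto
$\sigma\tau$. What remains is $L_s$, with $e_0$ replaced by a weakly monotone arc
in the cylinder. This is isotopic to $L_s$.

For the second statement, embed each edge $e\neq e_0$ of $H$ as the path $\hat e$.
No two edges of $H$ are partners, so this is an embedding. Fix a box $B$, a set $I$
of $2k$ groups, and directions $\epsilon$. Set $s_i=0$ for $i\notin I$, and let the
other coordinates vary.

The route taken through any one cell depends on at most one coordinate of $s$.
This is clear for variable cells and for the first two kinds of clause. For the
remaining cells, it holds because each edge or vertex of $H$ lies in at most one
switch of $B$. So Lemma \ref{lem:diff} applies to these $2^{2k}$ Hamiltonian
$c$-links. The places are the switches of the groups in $I$, together with the
cells whose route varies. By hypothesis,
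\begin{equation}\label{eq:places}
\sum_{\pi\text{ admissible}}\ \prod_{\{p,q\}\in\pi}\lk(z_p,z_q)=0.
\end{equation}

Reversing the direction in a cell $p$ replaces $z_p$ by $-z_p$. It changes neither
the other cycles $z_q$ nor the order of the places. A pairing uses each place at
most once. Hence, when we average \eqref{eq:places} over all $\epsilon$, every
pairing that uses a cell cancels. The remaining pairings use only switches, and
their sum is $\Phi_I$.
\end{proof}

\section{Blueprints for Systems of Equations}

By a \textit{system}, we mean a finite set $\Sigma$ of equations in unknowns
$u_0,\dots,u_n$ that includes $u_1+u_1=u_1$, and in which each equation is a
\textit{sum} $u_i+u_j=u_k$ or a \textit{product} $u_iu_j=u_0u_k$. The next lemma is
a standard reduction.

\begin{lem}\label{lem:system}
From $P$, one can construct a system $\Sigma(P)$ with the following properties.
If $P$ has a rational zero, then $\Sigma(P)$ has an integer solution with $u_0=1$.
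If $\Sigma(P)$ has a rational solution with $u_0\neq0$, then $P$ has a rational
zero.
\end{lem}

\begin{proof}
Consider the polynomial equations
\begin{equation}\label{eq:two}
q^{\deg P}P(x_1/q,\dots,x_m/q)=0,\qquad q=1+y_1^2+y_2^2+y_3^2+y_4^2 .
\end{equation}
A rational zero of $P$ gives an integer solution, by the four-square theorem. A
rational solution has $q\geq1$, and so gives a rational zero of $P$.

Move terms so that all coefficients are non-negative. Compute each side from the
variables and the constants $u_0=1$ and $u_1=0$ by additions and multiplications,
introducing a new unknown and a new equation for each step. Express the equality
of two sides $u_i$ and $u_k$ as $u_i+u_1=u_k$. The resulting system is homogeneous,
so a solution with $u_0\neq0$ can be rescaled to have $u_0=1$.
\end{proof}

Fix a system $\Sigma$. We will define blueprints $H_2(\Sigma)$ and $H_1(\Sigma)$,
with $c=2$ and $c=1$. Unless stated otherwise, the switches introduced below are
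disjoint triangles, and each equation has switches of its own.

For each unknown $u_k$, take switches $R_k$ and $R_k'$. In an embedding, we will
read off $u_k=\lk(R_k,R_k')$. A \textit{comparison} is a condition
\begin{equation}\label{eq:comp}
\sum_{X\in\mathcal{X}}\lk(X,Y)=u_k,
\end{equation}
where $\mathcal{X}$ is a list of one or two switches.

For a sum $u_i+u_j=u_k$, take switches $X_1,X_2,Y$ and the three comparisons
\begin{equation*}
\lk(X_1,Y)=u_i,\qquad \lk(X_2,Y)=u_j,\qquad \lk(X_1,Y)+\lk(X_2,Y)=u_k .
\end{equation*}

For a product $u_iu_j=u_0u_k$, take switches $X_1,X_2,X_3,X_1',X_2',X_3',Y,W,Z$,
and the eighteen comparisons stating that the linking numbers are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & Y & W & Z\\ \hline
X_1,\ X_1' & u_0 & u_0 & u_i\\
X_2,\ X_2' & u_0 & u_0 & u_i\\
X_3,\ X_3' & u_j & u_j & u_k
\end{array}
\end{equation}

In any copy of $K_6$, we number the pairs of disjoint triangles $(T_r,T_r')$, for
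$1\leq r\leq10$, and make the triangles into switches arbitrarily.

\medskip
\noindent\textbf{The blueprint $H_2(\Sigma)$.}
Add a copy of $K_6$, with the comparisons $\lk(T_1,T_1')=u_0$ and
$\lk(T_r,T_r')=u_1$ for $r\geq2$. Add the edge $e_0$ and connectors for the
following boxes.
\begin{itemize}
\item For each comparison \eqref{eq:comp}, a \textit{comparison box} with sequences
$(\mathcal{X},R_k')$ and $(Y,\overline{R_k})$. Its groups are
$\mathcal{X}\cup\{\overline{R_k}\}$ and $\{Y,R_k'\}$.
\item For each product, a \textit{product box} with sequences
\begin{equation*}
(X_1,X_2,X_3,\overline{X_1'},\overline{X_2'},\overline{X_3'},Z)
\quad\text{and}\quad (Y,W).
\end{equation*}
Its six groups are $\{X_a,\overline{X_a'}\}$ for $a=1,2,3$, and $\{Y\}$, $\{W\}$,
$\{Z\}$.
\end{itemize}

\begin{prop}\label{prop:linkeq}
Suppose that in an embedding of $H_2(\Sigma)\setminus\{e_0\}$, we have $\Phi_I=0$
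whenever $|I|=2$ or $6$. Then the numbers $u_k$ solve $\Sigma$, and $u_0\neq0$.
\end{prop}

\begin{proof}
For a comparison box,
\begin{equation}\label{eq:philink}
\Phi=\sum_{X\in\mathcal{X}}\lk(X,Y)-u_k .
\end{equation}
So all comparisons hold, and therefore all sums hold. In particular $u_1=0$, and
Theorem \ref{thm:k6} shows that $u_0$ is odd.

Consider a product box. Taking $I$ to consist of $\{Z\}$ and one of $\{Y\},\{W\}$
gives $\lk(Y,Z)=\lk(W,Z)=0$. Now take all six groups. A pairing that joins $Y$ to
$W$ has no chord between the circles, and is not admissible. So we need only
consider pairings that join $Y$, $W$, and $Z$ to the three groups
$\{X_a,\overline{X_a'}\}$.

Smoothing the chords from $Y$ and $W$ gives two circles. The chord from $Z$ joins
these circles exactly when the mate of $Z$ lies between the mates of $Y$ and $W$
in the list
$X_1,X_2,X_3,\overline{X_1'},\overline{X_2'},\overline{X_3'}$.

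Write $(y_a,w_a,z_a)$ for row $a$ of \eqref{eq:table}, and fix the mate of $Z$. If
both switches of some other group lie on the same side of it, their contributions
cancel. So the mate of $Z$ must be $X_3$ or $\overline{X_1'}$. In either case,
assigning group $a$ to $Y$ and group $b$ to $W$ allows two admissible pairings,
each with the factor $-y_aw_b$. Hence
\begin{equation*}
\Phi=-2z_3(y_1w_2+y_2w_1)+2z_1(y_2w_3+y_3w_2)=4u_0(u_iu_j-u_0u_k).
\end{equation*}
Since $u_0\neq0$, the product holds.
\end{proof}

\noindent\textbf{The blueprint $H_1(\Sigma)$.}
Start again from the switches and comparisons for the unknowns, sums, and
products. From each product, discard $X_2$, $X_2'$, $W$, and their comparisons.
Take the following disjoint copies of $K_6$:
\begin{itemize}
\item a copy $K^*$, whose first pair we call $(V,V')$;
\item a copy whose first pair serves as $(R_0,R_0')$;
\item for each comparison, a copy whose first pair we call $(U,U')$.
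\end{itemize}
The \textit{simple box} $[S,S';T,T']$ has the sequence $(S,T,S',T')$, with each
switch in a group by itself. For this box, $\Phi=\lk(S,S')\lk(T,T')$. Add $e_0$ and
connectors for the following boxes.
\begin{itemize}
\item For each copy $K\neq K^*$ and each $(r,r')\neq(1,1)$, the simple box made from
the $r$th pair of $K$ and the $r'$th pair of $K^*$.
\item For each comparison \eqref{eq:comp} and each
$S\in\mathcal{X}\cup\{Y,R_k,R_k'\}$, the simple box $[V,V';U,S]$.
\item For each comparison, a \textit{comparison box} with sequence
\begin{equation*}
(U,\mathcal{X},R_k',U',Y,\overline{R_k}).
\end{equation*}
Its groups are $\{U\}$, $\{U'\}$, $\mathcal{X}\cup\{\overline{R_k}\}$, and
$\{Y,R_k'\}$.
\item For each product, a \textit{product box} with sequence
$(X_1,X_3,\overline{X_1'},\overline{X_3'},Z,Y)$. Its groups are
$\{X_a,\overline{X_a'}\}$ for $a=1,3$, and $\{Z\}$, $\{Y\}$.
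\end{itemize}

\begin{prop}\label{prop:knoteq}
Suppose that in an embedding of $H_1(\Sigma)\setminus\{e_0\}$, every box has
$\Phi=0$. Then the numbers $u_k$ solve $\Sigma$, and $u_0\neq0$.
\end{prop}

\begin{proof}
Each copy of $K_6$ has a pair with non-zero linking number. By the first family of
simple boxes, it must be the first pair. So $u_0$, $\lk(V,V')$, and every
$\lk(U,U')$ are non-zero. The second family then gives $\lk(U,S)=0$.

In a comparison box, therefore, only pairings that join $U$ to $U'$ contribute,
and
\begin{equation}\label{eq:phiknot}
\Phi=\lk(U,U')\Bigl(\sum_{X\in\mathcal{X}}\lk(X,Y)-u_k\Bigr).
\end{equation}
So all comparisons, and all sums, hold.

In a product box, a chord joining $Z$ to $Y$ crosses nothing. Otherwise, the two
chords cross exactly when the mate of $Z$ precedes the mate of $Y$. The possible
pairs of mates are $(X_1,X_3)$, $(X_1,\overline{X_3'})$,
$(\overline{X_1'},\overline{X_3'})$, and $(X_3,\overline{X_1'})$. Thus
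\begin{equation*}
\Phi=u_iu_j-u_iu_j+u_iu_j-u_ku_0,
\end{equation*}
and the product holds.
\end{proof}

\section{Embeddings From Solutions}

We begin with two ways of adjusting an embedding.

\begin{lem}\label{lem:affine}
Let $c=2$. By changing only the connectors of a given box, we can arrange that
$\lk(L_s)=\sum_{i<j}\Phi_{\{i,j\}}s_is_j$ for all of its states.
\end{lem}

\begin{proof}
The linking number is bilinear and $s_i^2=s_i$. So $\lk(L_s)$ is the stated
expression plus an affine function of $s$. Hooking a connector around a connector
on the other component changes only the constant term, by $\pm1$. Hooking a
connector around the 1-strand of a switch of group $i$ on the other component
changes only the coefficient of $s_i$, by $\pm1$.
\end{proof}

\begin{lem}\label{lem:local}
Let $L$ be a knot or link in an embedded graph, and suppose that a $C_k$-move
turns $L$ into $L'$. Choose $k+1$ distinct edges of $L$, with as many on each
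component as the move has arcs on that component. Then the graph can be
re-embedded so that $L$ has the type of $L'$, while every subgraph that omits a
chosen edge keeps its isotopy type.
\end{lem}

\begin{proof}
Let $D$ be the ball of the move. An ambient isotopy that slides $L$ along itself
carries $D$ to a ball meeting $L$ in one short arc inside each chosen edge. These
arcs form a trivial tangle. So an isotopy preserving $L$ shrinks the ball to a
thin neighborhood of the arcs and a tree joining them. By general position, the
ball now misses the rest of the graph. Perform the move in this ball. The last
claim follows because the move is Brunnian.
\end{proof}

For $t\in\mathbb{Z}$, let $E_1(t)$ be the twist knot with $t$ full twists, with the
conventions chosen so that $a_2=t$. Let $E_2(t)$ be the $(2,2t)$-torus link with
linking number $t$. Both are trivial when $t=0$.

\begin{prop}\label{prop:embed}
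Let $u_0=1,u_1=0,u_2,\dots,u_n$ be integers that satisfy all the products in
$\Sigma$. Then $H_c(\Sigma)$ has an embedding in which each link of the blueprint
is either trivial or of type $E_c(u_i+u_j-u_k)$ for some sum $u_i+u_j=u_k$ in
$\Sigma$.
\end{prop}

\begin{proof}
We first embed the switches. We use disjoint balls for the copies of $K_6$, for
the pairs $R_k,R_k'$ that do not lie in such a copy, and for the switches of each
equation.

Embed each $K_6$ as in Theorem \ref{thm:k6}, with its first pair a Hopf link of
linking number $1$. Embed each remaining pair $R_k,R_k'$ as $E_2(u_k)$. For a sum,
embed $X_1,X_2,Y$ as unknots with $\lk(X_1,Y)=u_i$ and $\lk(X_2,Y)=u_j$. The
switches of the products are embedded in Case 1 below.

Different boxes have different connectors. So we may choose the connectors one box
at a time, and make them miss everything else by a small perturbation. We may also
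ignore $e_0$ at first, and afterwards pull a thin finger of the appropriate
connector out to $e_0$. This does not change any link type in the box.

\medskip
\noindent\textbf{Case 1:} Product boxes.

Since $u_0=1$ and $u_k=u_iu_j$, the matrix \eqref{eq:table} is the product of the
column $(\alpha_1,\alpha_2,\alpha_3)=(1,1,u_j)$ and the row
$(\beta_Y,\beta_W,\beta_Z)=(1,1,u_i)$. In cylindrical coordinates $(r,\theta,h)$,
let $\Omega$ be the solid torus $1\leq r\leq3$, $0\leq h\leq1$. Let $\ell$ be the
vertical segment $r=2$, $\theta=0$ in $\Omega$.

Draw the 0-strands of the switches $X_a$ and $\overline{X_a'}$, and the connectors
between them, so that they fill $\ell$ from bottom to top in the order given by
the box. Draw each 1-strand as an arc in $\Omega$ along which $h$ increases. Let it
wind $\alpha_a$ times around the axis for $X_a$, and $-\alpha_a$ times for
$\overline{X_a'}$.

Place $Z$, $Y$, and, if it is present, $W$ outside $\Omega$, in the sectors
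$1<\theta<2$, $3<\theta<4$, and $4<\theta<5$ respectively. Let $\theta$ increase
along both strands of each. Let the 1-strands wind around $\Omega$ so that these
switches have linking numbers $\beta_Z,\beta_Y,\beta_W$ with its core. All of the
switches are unknotted, and their linking numbers are those of \eqref{eq:table}.
Draw the remaining connectors outside $\Omega$ and off the axis, with $\theta$
increasing, except that the last connector of each sequence returns with $\theta$
decreasing.

In every state, $L_s$ meets $\Omega$ in one arc along which $h$ increases. This arc
has total winding number zero, because $X_a$ and $\overline{X_a'}$ are in the same
group. So a level-preserving isotopy of $\Omega$ straightens it to $\ell$. After
this isotopy, $\theta$ has a single maximum and a single minimum on each
component, counting $\ell$ as one minimum. Each component is therefore unknotted.
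When $c=2$, the two components lie in disjoint sectors. Hence $L_s$ is trivial.

\medskip
\noindent\textbf{Case 2:} Simple boxes.

One of the two pairs of the box is an unlink, the other is an unlink or a Hopf
link, and the two pairs are split from each other. So it is enough to give one
model for each such link of four switches.

Draw a figure-eight curve in the plane. Near its double point, double each of the
two branches to form a switch, so that these two switches cross at four points.
Putting the first above the second at all four points gives an unlink. Changing
one of the crossings gives a Hopf link, and reflecting gives the Hopf link of the
other sign. Put the remaining two switches on the two lobes, as small bigons
without crossings. Every $L_s$ has a diagram with one crossing, and so is trivial.

\medskip
It remains to treat the comparison boxes. Draw their connectors arbitrarily. By
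\eqref{eq:philink} and \eqref{eq:phiknot}, each has $\Phi=0$, except that the third
comparison of a sum has $\Phi=u_i+u_j-u_k$. We correct these boxes one at a time.
No correction will change the links of any other box, or the linking numbers of
the switches.

\medskip
\noindent\textbf{Case 3:} Comparison boxes with $c=2$.

By Lemma \ref{lem:affine}, we may assume that $\lk(L_s)=\Phi s_1s_2$. Fix $s$. By
Theorem \ref{thm:moves}, a sequence of $C_2$-moves turns $L_s$ into
$E_2(\Phi s_1s_2)$.

Each component of $L_s$ contains edges of three kinds: a connector, an edge in the
$s_1$-strand of a switch of group 1, and an edge in the $s_2$-strand of a switch of
group 2. So, however its three arcs are distributed between the components, each
move can be performed by Lemma \ref{lem:local} on one edge of each kind. No other
link of the blueprint contains three such edges. We can therefore correct the four
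states independently.

\medskip
\noindent\textbf{Case 4:} Comparison boxes with $c=1$.

Pick $X\in\mathcal{X}$, and pick edges $e_1,e_2,e_3,e_4$ in the 1-strands of
$U,U',X,Y$ respectively. No other box contains three of these edges. Indeed, such a
box would contain $e_1$ or $e_2$, and so would be a simple box. A simple box of the
first family contains neither $e_3$ nor $e_4$. One of the second family omits $e_2$
and at least one of $e_3,e_4$.

Treat the states with $|s|\leq3$ in order of increasing $|s|$. Unknot $L_s$ by
$C_2$-moves, performed on the edges $e_i$ with $s_i=1$ and on $3-|s|$ connectors of
the box. These moves affect only the states $s'$ of this box with $s'\geq s$ in
every coordinate. So the states treated earlier remain unknotted.

Now Lemma \ref{lem:diff} gives $a_2(L_{(1,1,1,1)})=\Phi$. By Theorem
\ref{thm:moves} and Lemma \ref{lem:local}, we can turn this last knot into
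$E_1(\Phi)$ by $C_3$-moves performed on $e_1,e_2,e_3,e_4$. These moves affect no
other link of the blueprint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G_c(P)$ be the graph that Proposition \ref{prop:ham} constructs from
$H_c(\Sigma(P))$. Every step of the construction is effective.

Suppose that $G_1(P)$ has an embedding with no knotted Hamiltonian cycle. Then
$a_2$ vanishes on all Hamiltonian cycles. By Propositions \ref{prop:ham} and
\ref{prop:knoteq}, $\Sigma(P)$ has a solution with $u_0\neq0$. Similarly, if
$G_2(P)$ has an embedding in which all Hamiltonian links are split, then $a_1$ and
$a_3$ vanish on them, and Propositions \ref{prop:ham} and \ref{prop:linkeq} give
such a solution. In either case, $P$ has a rational zero by Lemma
\ref{lem:system}. This proves the first statement.

If $P$ has a rational zero, then $\Sigma(P)$ has an integer solution with $u_0=1$.
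Proposition \ref{prop:embed} gives an embedding of $H_c(\Sigma(P))$ in which all
links of the blueprint are trivial. Proposition \ref{prop:ham} then gives the
required embedding of $G_c(P)$.
\end{proof}

\section{Knots and Links That Congruences Miss}

\begin{proof}[Proof of Theorem \ref{thm:congruence}]
Let $P=x_1^2+1$. By Theorem \ref{thm:main}, $G_1(P)$ is H-knotted and $G_2(P)$ is
H-linked.

Given $k$ and $N$, take $x_1=0$ and $q=k!\,N$ in \eqref{eq:two}, and choose integers
$y_1,\dots,y_4$ that satisfy the second equation. Computing the remaining unknowns
from these, we satisfy every equation of $\Sigma(P)$ except one sum, whose error is
$t=\pm q^2$. By Propositions \ref{prop:embed} and \ref{prop:ham}, $G_c(P)$ has an
embedding in which each Hamiltonian $c$-link is trivial or is $E_c(t)$.

Let $v$ be an integer-valued Vassiliev invariant of order at most $k$, and orient
the links $E_c(x)$ consistently in any way. A crossing change in the twist region
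changes $x$ by one. So the $(k+1)$st difference of the function
$x\mapsto v(E_c(x))$ vanishes, and
\begin{equation*}
v(E_c(x))=v(E_c(0))+\sum_{j=1}^k n_j\binom{x}{j}
\end{equation*}
for some integers $n_j$. Since $k!\,N$ divides $t$, each $\binom{t}{j}$ with
$1\leq j\leq k$ is divisible by $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zerolk}]
Let $\Sigma$ consist of $u_1+u_1=u_1$ and $u_1u_1=u_0u_0$. It has no solution with
$u_0\neq0$. So the graph $G$ constructed from $H_2(\Sigma)$ is H-linked, by
Propositions \ref{prop:ham} and \ref{prop:linkeq}.

Put $u_0=1$ and $u_1=0$. Embed $K_6$ as before. Disjoint triangles can be given any
linking numbers, so we can embed the other switches so that all comparisons hold
and $\lk(Y,Z)=\lk(W,Z)=0$ in the product box. Then $\Phi_I=0$ for every set $I$ of
two groups in every box. By Lemma \ref{lem:affine}, the connectors can be chosen so
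that all links of the blueprint have linking number zero. Now apply Proposition
\ref{prop:ham}.
\end{proof}

\section{Remarks}

The requirement that the cycles pass through every vertex is what makes the
ladders work, and the Graph Minor Theorem shows that it cannot be dropped from
Corollary \ref{cor:undec}. Our results therefore do not settle the questions on
ordinary intrinsic knotting in \cite{Naimi}, nor do they complete the lists of
minors in \cite{BFF,MP}.

The equations $\Phi_I=0$ are homogeneous in the linking numbers. This is why the
construction encodes rational solutions rather than integer solutions. We do not
know whether, conversely, H-knotting and H-linking can be decided with an oracle
for Hilbert's tenth problem over $\mathbb{Q}$.

We have worked only in $\mathbb{R}^3$. Since $K_6$ has a linkless embedding in
$\mathbb{R}P^3$, a version for that space would need another graph to exclude the
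zero solution, such as $K_{4,4}$ with an edge removed \cite{BFF}. It would also
need a form of Lemma \ref{lem:diff} for cycles that are not null-homologous. We
leave this open.

\end{document}
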